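\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{problem}[lemma]{Open problem}

\newcommand{\C}{\mathfrak C}
\newcommand{\db}{\bar\delta}
\newcommand{\Ld}{L^{\db}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Jet}{Jet}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}

\title[Imaginaries of generic derivations]{Imaginaries and hyperimaginaries of generic derivations on algebraically bounded structures}
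\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_g$ be the expansion of an algebraically bounded theory $T$ of characteristic $0$ by finitely many generic derivations, commuting or not. We prove that every imaginary of $T_g$ is interdefinable with an imaginary of $T$, as conjectured by Fornasiero and Terzo, and that the same holds for hyperimaginaries. We also compute definable and algebraic closure over imaginaries. As a consequence, each of the following holds for $T_g$ exactly when it holds for $T$: elimination of imaginaries, geometric elimination of imaginaries, elimination of hyperimaginaries, rosiness, and uniform finiteness in the imaginary sorts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper describes the definable and type-definable quotients of fields with generic derivations. Throughout, $T$ is a complete and model complete $L$-theory whose models expand fields of characteristic $0$. We assume that $T$ is \textbf{algebraically bounded}: in every model, an element is model-theoretically algebraic over a set $B$ only if it is algebraic over the field generated by $B$ and $\dcl(\emptyset)$. Algebraically closed, real closed, henselian valued and pseudofinite fields of characteristic $0$ are examples. Model completeness can always be arranged by Morleyization.

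Let $\Ld$ be the expansion of $L$ by function symbols $\db=\gen{\delta_1,\dots,\delta_k}$. Fornasiero and Terzo \cite{FT24} showed that the theory of models of $T$ with $k$ derivations has a model completion, whether or not the derivations are required to commute. We write $T_g$ for either model completion (their notation is $T_g^{\db,?}$). They conjectured that $T_g$ eliminates imaginaries modulo $T^{eq}$, and in particular that elimination of imaginaries (EI) and geometric elimination of imaginaries (GEI) pass from $T$ to $T_g$ \cite[Conjectures 3.7 and 6.7]{FT25}.

The known cases fall into two groups. In the first, $T$ is simple. Algebraically closed fields are treated in \cite{McG,MS}, and \cite[\S7]{FT25} transfers EI and GEI for simple $T$. In the second, $T$ has a definable topology in which the frontier of a nonempty definable set has smaller dimension than the set. See \cite{Point,BCP,FK} for real closed fields, \cite{CKP} for a class of topological fields including the henselian ones, and \cite[\S11]{FT25} for the general statement. More recently, Fornasiero, Kaplan and Matthews \cite{FKM} singled out a weaker conjecture: if $T$ is rosy, then $T_g$ has GEI.

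We consider four questions, with no further assumption on $T$.
\begin{enumerate}
\item[1)] Do the derivations create new imaginaries?
\item[2)] Do they create new hyperimaginaries?
\item[3)] What structure do they induce on the imaginary sorts of $T$?
\item[4)] Which properties of imaginaries pass from $T$ to $T_g$, and back?
\end{enumerate}

For 1), we prove the conjecture in full (\S\ref{sec:EI}). Moreover, coding a set requires no higher derivatives than defining it. Write $\Jet_N(x)$ for the tuple of derivatives of $x$ of order at most $N$.

\begin{thmA}
Every imaginary of $T_g$ is interdefinable with an imaginary of $T$. More precisely, let $X=\{x:\Jet_N(x)\in Y\}$, where $Y$ is $L$-definable with parameters. Then, without changing $N$, one can choose $Y$ so that its code is interdefinable with the code of $X$.
\end{thmA}

For 2), a separate argument gives the same answer (\S\ref{sec:hyper}).

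\begin{thmB}
Every hyperimaginary of $T_g$ is interdefinable with a hyperimaginary of $T$.
\end{thmB}

For 3), we show in \S\ref{sec:closure} that the derivations act on an imaginary of $T$ only through the field elements definable from it. This determines definable closure, algebraic closure and the definable sets in the imaginary sorts.

For 4), we obtain the following (\S\S\ref{sec:transfer}--\ref{sec:UF}). It settles the conjecture from \cite{FKM} as well.

\begin{thmC}
Each of the following properties holds for $T_g$ iff it holds for $T$:
\begin{itemize}
\item EI;
\item GEI;
\item elimination of hyperimaginaries (EHI);
\item rosiness;
\item uniform finiteness in all imaginary sorts.
\end{itemize}
Moreover, if $T$ is rosy then $T_g$ has GEI.
\end{thmC}

Our main tool is the Extension Theorem of \cite{FT25}, recalled in \S\ref{sec:ext}. The proof of Theorem A approximates a set canonically and then inducts on the dimension of the error. This scheme is due to Tressl (see \cite{FK,CKP}), who approximates by a topological closure. In place of a topology we use Zariski closure, compactness, and a majority vote among the possible defining parameters. Also close to our work is that of Pillay, Point and Rideau-Kikuchi \cite{PPR}. For commuting derivations, they show that the common $L$-type of the jets of the generic points of a definable set is $L$-definable, and use this to embed definable groups in $L$-interpretable ones. Our arguments use no Noetherianity of differential ideals, so they treat the commutative and non-commutative cases together.

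Two open problems close the paper.

\section{Preliminaries and conventions}

\subsection{Generic derivations}

Let $F=\dcl(\emptyset)$ and $k\geq1$. We fix either the commutative or the non-commutative case, and derivations $\bar\eta=\gen{\eta_1,\dots,\eta_k}$ on $F$, which commute in the commutative case. A $k$-tuple of derivations on a field containing $F$ is \textbf{admissible} if it extends $\bar\eta$ and, in the commutative case, its members commute.

Let $\Gamma$ be the free commutative monoid or the free monoid on $\db$, according to the case. For a tuple $a$, let $\Jet(a)=\gen{\gamma a:\gamma\in\Gamma}$, and let $\Jet_N(a)$ be the subtuple given by words of length at most $N$. A \textbf{differential subfield} is a subfield which contains $F$ and is closed under $\db$. We write $\gen B$ for the differential subfield generated by a set $B$.

\begin{fact}[{\cite{FT24}; see \cite[\S2]{FT25}}]\label{fact:QE}
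The theory of models of $T$ with an admissible tuple of derivations has a model completion $T_g$. Modulo $T_g$, every $\Ld$-formula $\phi(x)$ is equivalent to $\beta(\Jet_N(x))$ for some $N$ and some $L$-formula $\beta$.
\end{fact}

Thus $T_g$ is complete. Also, if an $L$-elementary map between differential subfields of models of $T_g$ commutes with the derivations, then it is $\Ld$-elementary.

We use freely the following standard facts. Let $R_0\subseteq R$ be fields of characteristic $0$, and $t$ a transcendence basis of $R$ over $R_0$. A derivation on $R_0$ extends uniquely to $R$ once its values on $t$ are prescribed. A commutator of derivations is a derivation, so it vanishes on $R$ if it vanishes on $R_0$ and $t$. In particular, an admissible tuple on $R_0$ extends to an admissible tuple on $R$: prescribe the value $0$ on $t$.

\subsection{Notation and known results}

Let $\gen{\C,\db}$ be a monster model of $T_g$ whose $L$-reduct $\C$ is a monster model of $T$. Tuples and parameter sets are small. We write $\equiv^L_A$ and $\equiv^{\db}_A$ for equality of $L$-types and of $\Ld$-types over $A$. The word ``definable'' allows parameters unless a parameter set is displayed, as in ``$L(A)$-definable''. We write $\C^{eq}$ for the imaginary expansion of the $L$-reduct.

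The operator $\acl$ on $\C$, its rank $\rk$, and algebraic independence all refer to $T$; equivalently, they are the field-theoretic notions over $F$. We write $a\perp_A B$ if $\rk(a_0/AB)=\rk(a_0/A)$ for all finite subtuples $a_0$ of $a$. This relation is symmetric and transitive, and every $a$ has a conjugate $a'\equiv^L_A a$ with $a'\perp_A B$.

For an $L(B)$-definable $Y\subseteq\C^m$, let $\dim Y=\max\{\rk(c/B):c\in Y\}$, with $\dim\emptyset=-\infty$. This does not depend on $B$. Dimension is definable in families. If a definable map from $R$ onto $P$ has all fibres of dimension $s$, then $\dim R=\dim P+s$. See \cite{Dries,JY}.

For an arbitrary set $X\subseteq\C^m$, let $\mathcal I(X)\subseteq\C[x_1,\dots,x_m]$ be its ideal and $\overline X\subseteq\C^m$ its Zariski closure.

\begin{fact}\label{fact:Zar}
\begin{enumerate}
\item $\mathcal I(X)$ has a finite set of generators whose coefficients are fixed by every field automorphism $\sigma$ of $\C$ with $\sigma X=X$.
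\item If $Y$ is $L$-definable, then $\dim\overline Y=\dim Y$.
\end{enumerate}
\end{fact}
\begin{proof}
For (1), take the reduced Gr\"obner basis for a fixed monomial order. For (2), let $Y$ be $L(B)$-definable. The locus over $F(B)$ of each point of $Y$ has dimension at most $\dim Y$, and by saturation finitely many such loci cover $Y$.
\end{proof}

An \textbf{$L$-hyperimaginary} is the class of a tuple under an equivalence relation which is $L$-type-definable without parameters. We define $\Ld$-hyperimaginaries in the same way. Real tuples, imaginaries and tuples of hyperimaginaries are regarded as hyperimaginaries. We write $f\in\dcl_L(e)$ (resp., $f\in\acl_L(e)$) if the orbit of $f$ under the $L$-automorphisms fixing $e$ is a singleton (resp., finite). The operators $\dcl_{\db}$ and $\acl_{\db}$ are defined using $\Ld$-automorphisms.

A theory has EI (resp., GEI) if each imaginary is interdefinable (resp., interalgebraic) with a finite real tuple. It has EHI if each hyperimaginary is interdefinable with a tuple of imaginaries.

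\section{The Extension Theorem}\label{sec:ext}

The theorem of this section is a form of \cite[Theorem 5.3]{FT25}; compare \cite[Lemma 1.2]{PPR} and \cite{LSM}. We need it for arbitrary small tuples, so we include the proof.

\begin{lemma}\label{lem:realize}
Let $B\subseteq R$ be small subfields of $\C$, with $B$ differential. Let $\bar\varepsilon$ be an admissible tuple on $R$ which agrees with $\db$ on $B$. Then there is an $L$-automorphism $\sigma$ of $\C$ over $B$ such that $\sigma\circ\varepsilon_i=\delta_i\circ\sigma$ on $R$ for all $i$.
\end{lemma}
\begin{proof}
Extend $\bar\varepsilon$ admissibly to a small $L$-elementary substructure $M\supseteq R$ of $\C$, and embed $\gen{M,\bar\varepsilon}$ in a small $M'\models T_g$. Since $T$ is model complete, $M$ is an $L$-elementary substructure of $M'$. By Fact~\ref{fact:QE}, the identity on $B$ is a partial $\Ld$-elementary map from $M'$ to $\C$. Extend it to an elementary embedding $M'\to\C$. The restriction of this embedding to $M$ extends to the required $\sigma$.
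\end{proof}

\begin{thm}[Extension]\label{thm:ext}
Let $A$ be a small differential subfield, $B\supseteq A$ a small set, and $a,c$ tuples with $c\equiv^L_A a$ and $c\perp_A B$. Then there is $a'$ such that
\[
a'\equiv^{\db}_A a\qquad\text{and}\qquad a'\equiv^L_B c.
\]
\end{thm}
\begin{proof}
Replacing $c$ by an $L$-conjugate over $B$, we may assume $c\perp_B\gen B$, and hence that $B$ is a differential subfield. Choose $u$ with $cu\equiv^L_A a\Jet(a)$ and $u\perp_{Ac}B$. Then $c$ is a subtuple of $u$, and $u\perp_A B$.

The isomorphism $A(\Jet(a))\to A(u)$ carries $\db$ to an admissible tuple $\db'$ on $A(u)$. Let $s$ be a transcendence basis of $A(u)$ over $A$. By independence, $s$ is also a transcendence basis of $R=B(u)$ over $B$. Let $\varepsilon_i$ be the derivation on $R$ which equals $\delta_i$ on $B$ and $\delta_i'$ on $s$. By uniqueness it equals $\delta'_i$ on $A(u)$. Hence $\bar\varepsilon$ is admissible, and $u$ is the jet of $c$ with respect to $\bar\varepsilon$.

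Take $\sigma$ as in Lemma~\ref{lem:realize} and put $a'=\sigma c$. Then $\Jet(a')=\sigma u\equiv^L_B u\equiv^L_A\Jet(a)$, and we conclude by Fact~\ref{fact:QE}.
\end{proof}

\section{Elimination of imaginaries}\label{sec:EI}

We derive Theorem A from a statement about traces of $L$-definable sets.

\begin{thm}\label{thm:trace}
Let $S\subseteq\C^m$ be $\Ld(\emptyset)$-definable, let $Y\subseteq\C^m$ be $L$-definable, and let $X=Y\cap S$. Then there is an $L$-definable set $Y^*$ such that $Y^*\cap S=X$, and $\sigma Y^*=Y^*$ for every $\Ld$-automorphism $\sigma$ with $\sigma X=X$.
\end{thm}

The proof is in \S\ref{sec:proof}. We first draw the consequences.

\begin{proof}[Proof of Theorem A]
Let $X=\{x\in\C^n:\Jet_N(x)\in Y\}$. By Fact~\ref{fact:QE}, every $\Ld$-definable set has this form. Put $S=\Jet_N(\C^n)$, so that $Y\cap S=\Jet_N(X)$, and let $Y^*$ be given by Theorem~\ref{thm:trace}. Then $X=\{x:\Jet_N(x)\in Y^*\}$, and an $\Ld$-automorphism preserves $X$ iff it preserves $Y^*$. So the code of $X$ is interdefinable with the code of $Y^*$, which lies in $\C^{eq}$.
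\end{proof}

\begin{corollary}\label{cor:embed}
Every imaginary sort of $T_g$ has an $\Ld(\emptyset)$-definable injection into a sort of $\C^{eq}$.
\end{corollary}
\begin{proof}
By Theorem A, each element of the sort is in the domain of an $\Ld(\emptyset)$-definable partial injection into a sort of $\C^{eq}$. By compactness, finitely many such domains cover the sort, and we may make them disjoint. A finite disjoint union of sorts of $\C^{eq}$ embeds in a single sort, using integers as labels.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trace}}\label{sec:proof}

The set $X$ does not determine $Y$. The first lemma will show that, after cutting $Y$ down, $X$ determines it up to a set of lower dimension. The second lemma selects a canonical set among these approximations.

\begin{lemma}\label{lem:cut}
Let $A$ be a small differential subfield. Let $S\subseteq\C^m$ be $\Ld(A)$-definable, let $V\subseteq\C^m$ be $L(A)$-definable of dimension $d\geq0$, and let $(Z_t)_t$ be an $L$-definable family of subsets of $\C^m$. Then there is an $L(A)$-definable set $D$ with $S\cap V\subseteq D\subseteq V$ such that, for all $t$,
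\[
Z_t\cap S=\emptyset\implies\dim(Z_t\cap D)<d.
\]
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the family of $L(A)$-definable sets $D$ with $S\cap V\subseteq D\subseteq V$. It is small, contains $V$, and is closed under finite intersections.

First fix $t$ with $Z_t\cap S=\emptyset$, and suppose that $\dim(Z_t\cap D)=d$ for all $D\in\mathcal D$. Let $Z_t$ be $L(B)$-definable, where $B\supseteq A$. By saturation, some $c\in Z_t\cap\bigcap\mathcal D$ avoids every $L(B)$-definable set of dimension less than $d$. Then
\[
d\leq\rk(c/B)\leq\rk(c/A)\leq\dim V=d,
\]
so $c\perp_A B$.

Every $L(A)$-definable set $U$ containing $c$ meets $S$, for otherwise $V\setminus U\in\mathcal D$. By saturation there is $a\in S$ with $a\equiv^L_A c$. The Extension Theorem gives $a'$ with $a'\equiv^{\db}_A a$ and $a'\equiv^L_B c$. Then $a'\in S\cap Z_t$, a contradiction.

Thus the $\Ld$-definable set $\{t:Z_t\cap S=\emptyset\}$ is covered by the definable sets $\{t:\dim(Z_t\cap D)<d\}$, for $D\in\mathcal D$. By saturation finitely many $D$ suffice, and their intersection is as required.
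\end{proof}

\begin{lemma}[Majority]\label{lem:majority}
Let $Y\subseteq\C^m$ be $L$-definable and $d\geq0$. There is an $L$-definable set $Y'$ such that $\dim(Y\sd Y')<d$, and $\sigma Y'=Y'$ for every $L$-automorphism $\sigma$ with $\dim(Y\sd\sigma Y)<d$.
\end{lemma}
\begin{proof}
Let $(Y_t)_t$ be an $L(\emptyset)$-definable family containing $Y$. The set
\[
P=\{t:\dim(Y_t\sd Y)<d\}
\]
is $L$-definable and nonempty. Let $r=\dim P$, and define
\[
Y'=\bigl\{x:\dim\{t\in P:x\in Y_t\}=r\bigr\}.
\]
If $\dim(Y\sd\sigma Y)<d$, then $\sigma P=P$, and therefore $\sigma Y'=Y'$.

Let $R=\{(x,t):t\in P,\ x\in Y_t\sd Y\}$. Its fibres over $P$ have dimension less than $d$, so $\dim R<r+d$. Write $R_x=\{t:(x,t)\in R\}$. It follows that $W=\{x:\dim R_x=r\}$ has dimension less than $d$.

Let $x\notin W$. If $x\in Y$, then $\{t\in P:x\in Y_t\}=P\setminus R_x$ has dimension $r$, so $x\in Y'$. If $x\notin Y$, then $\{t\in P:x\in Y_t\}=R_x$ has dimension less than $r$, so $x\notin Y'$. Hence $Y\sd Y'\subseteq W$.
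\end{proof}

Lemma~\ref{lem:majority} is an analogue, for dimension, of the results of \cite{BPP} on sets which are almost invariant under a group action.

\begin{proof}[Proof of Theorem \ref{thm:trace}]
If $X$ is empty, take $Y^*=\emptyset$. Otherwise we induct on $d=\dim V$, where $V=\overline X$.

Let $G$ be the group of $\Ld$-automorphisms preserving $X$. Let $A$ be the differential subfield generated by the coefficients in Fact~\ref{fact:Zar}(1). Then $V$ is $L(A)$-definable and $G$ fixes $A$ pointwise.

Write $Y=Y_b$ for an $L(\emptyset)$-definable family $(Y_t)_t$. Apply Lemma~\ref{lem:cut} to $Z_t=Y_t\sd Y$ to obtain $D$, and put $Y_1=Y\cap D$. Since $X\subseteq S\cap V\subseteq D$, we have $Y_1\cap S=X$.

Let $\sigma\in G$. Then $Y_{\sigma b}\cap S=X$, that is, $Z_{\sigma b}\cap S=\emptyset$. Since $\sigma D=D$, we get
\[
\dim(Y_1\sd\sigma Y_1)=\dim(Z_{\sigma b}\cap D)<d.
\]
By Lemma~\ref{lem:majority}, there is a $G$-invariant $L$-definable set $Y_2$ with $\dim(Y_1\sd Y_2)<d$.

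The error
\[
X'=(Y_1\sd Y_2)\cap S=X\sd(Y_2\cap S)
\]
is $G$-invariant, and $\dim\overline{X'}<d$ by Fact~\ref{fact:Zar}(2). By induction, $X'=Y_3\cap S$ for a $G$-invariant $L$-definable set $Y_3$. Take $Y^*=Y_2\sd Y_3$.
\end{proof}

\section{Hyperimaginaries}\label{sec:hyper}

Fix an $\Ld$-hyperimaginary $a/E$. Let $P$ be the set of realizations of the $\Ld$-type of $a$, and let $\Omega\subseteq\C^I$ be the set of realizations of the $L$-type of $\Jet(a)$.

\begin{definition}
Two elements $u,v\in\Omega$ are \textbf{linked} if $uv\equiv^L\Jet(x)\Jet(y)$ for some $x,y\in P$ with $xEy$. We write $u\sim u'$ if some $v\in\Omega$ is linked to both $u$ and $u'$.
\end{definition}

Linkedness is reflexive and symmetric. By saturation, it is defined by the $L$-formulas which hold of $(\Jet(x),\Jet(y))$ for all $E$-equivalent $x,y\in P$. Hence $\sim$ is also reflexive, symmetric, and $L$-type-definable without parameters. By Fact~\ref{fact:QE}, for $x,y\in P$,
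\begin{equation}\label{eq:linked}
\Jet(x)\text{ and }\Jet(y)\text{ are linked}\iff xEy.
\end{equation}

\begin{thm}\label{thm:hyper}
The relation $\sim$ is an equivalence relation on $\Omega$. For $x,x'\in P$, we have $xEx'$ iff $\Jet(x)\sim\Jet(x')$.
\end{thm}

Theorem B follows. Indeed, extend $\sim$ by equality outside $\Omega$. Then an $\Ld$-automorphism fixes $a/E$ iff it fixes the $L$-hyperimaginary $\Jet(a)/{\sim}$.

\begin{proof}
As in group chunk arguments, we compare two elements through a third, generic one. Call $H\subseteq I$ \emph{free} if there are linked $u,v$ such that the subtuple $v_H$ is algebraically independent over $u$. The empty set is free, and by compactness a set is free if its finite subsets are. So we can fix a maximal free set $H$.

Say that $v$ is \emph{generic for $u$ over $B$} if $u,v$ are linked and $v_H$ is algebraically independent over $uB$. Such a $v$ exists for every $u\in\Omega$ and every small $B$, because all elements of $\Omega$ are $L$-conjugate and independent conjugates exist. For such a $v$, maximality of $H$ gives $v\subseteq\acl(uv_H)$, and hence $v\perp_u B$.

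\begin{claim}\label{cl:one}
Let $x,x'\in P$, and let $v$ be generic for $\Jet(x)$ over $\Jet(x')$. Then $v$ is linked to $\Jet(x')$ iff $xEx'$.
\end{claim}

Since $v$ is linked to $\Jet(x)$ and all elements of $P$ are $\Ld$-conjugate, there is $y\in P$ with $xEy$ and $\Jet(y)\equiv^L_{\Jet(x)}v$. Apply the Extension Theorem to the tuples $\Jet(y)$ and $v$, over the differential subfield $\gen x$. An $\Ld$-conjugate of $\Jet(y)$ over $x$ is the jet of an $\Ld$-conjugate of $y$ over $x$. So we may choose $y$ such that, in addition,
\[
\Jet(y)\equiv^L_{\Jet(x)\Jet(x')}v.
\]
By \eqref{eq:linked}, $v$ is linked to $\Jet(x')$ iff $yEx'$, which holds iff $xEx'$.

\begin{claim}\label{cl:two}
If $u\sim u'$ and $w$ is generic for $u$ over $u'$, then $w$ is linked to $u'$.
\end{claim}

Suppose first that $u,u'$ are linked. After applying an $L$-automorphism, they are jets of $E$-equivalent elements of $P$, and Claim~\ref{cl:one} applies.

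In general, let $v$ be linked to $u$ and $u'$. Replacing $v$ by an $L$-conjugate over $uu'$, we may assume $v\perp_{uu'}w$. Then $w_H$ is algebraically independent over $uu'v$. By the first case, applied to $u,v$, the tuple $w$ is linked to $v$. So $w$ is generic for $v$ over $u'$. By the first case, applied to $v,u'$, it is linked to $u'$. This proves the claim.

\smallskip

Now let $u\sim u'$ and $u'\sim u''$, and take $w$ generic for $u$ over $u'u''$. By Claim~\ref{cl:two}, $w$ is linked to $u'$, so it is generic for $u'$ over $u''$. By Claim~\ref{cl:two} again, it is linked to $u''$. Hence $u\sim u''$.

If $xEx'$, then $\Jet(x)\sim\Jet(x')$ by \eqref{eq:linked}. Conversely, suppose $\Jet(x)\sim\Jet(x')$, and take $w$ generic for $\Jet(x)$ over $\Jet(x')$. It is linked to $\Jet(x')$ by Claim~\ref{cl:two}, so $xEx'$ by Claim~\ref{cl:one}.
\end{proof}

\section{Types and algebraic closure over imaginaries}\label{sec:closure}

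By Theorems A and B, it remains to understand the $L$-hyperimaginaries inside $\gen{\C,\db}$.

\begin{definition}
The \textbf{real part} of an $L$-hyperimaginary $e$ is $e^\circ=\dcl_L(e)\cap\C$. It is a small subfield containing $F$.
\end{definition}

The main result of this section extends the description of the closures on real elements in \cite[\S6]{FT25} and \cite[Corollary 1.4]{PPR}.

\begin{thm}\label{thm:closure}
Let $e,f$ be $L$-hyperimaginaries and $A=\gen{e^\circ}$. Then:
\begin{enumerate}
\item $\acl_{\db}(e)\cap\C=\acl(A)$;
\item $f\in\acl_{\db}(e)$ iff $f\in\acl_L(eA)$;
\item $f\in\dcl_{\db}(e)$ iff $f\in\dcl_L(eA)$.
\end{enumerate}
\end{thm}

We need two preliminary results.

\begin{lemma}\label{lem:rep}
For every $L$-hyperimaginary $e$ and small set $B$, there is a representative $c$ of $e$ with $c\perp_{e^\circ}B$.
\end{lemma}
\begin{proof}
Let $C\subseteq\C^I$ be the set of representatives of $e$. We may assume that $B$ contains $e^\circ$ and a representative, so that $C$ is $L$-type-definable over $B$. For finite $J\subseteq I$, let $C_J$ be the projection of $C$ to $\C^J$. By Fact~\ref{fact:Zar}(1), $\mathcal I(C_J)$ is generated by polynomials over $e^\circ$.

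Choose $H\subseteq I$ maximal such that $\mathcal I(C_J)=0$ for all finite $J\subseteq H$. No finite product of nonzero polynomials in the variables from $H$ vanishes on $C$. So, by saturation, there is $c\in C$ with $c_H$ algebraically independent over $B$.

Let $i\in I\setminus H$. By maximality, there is a finite $J\subseteq H$ such that a nonzero polynomial over $e^\circ$ vanishes on $C_{J\cup\{i\}}$. Since $c_J$ is algebraically independent over $e^\circ$, we get $c_i\in\acl(e^\circ c_J)$. Thus $c\subseteq\acl(e^\circ c_H)$, and $c\perp_{e^\circ}B$.
\end{proof}

\begin{proposition}\label{prop:types}
Let $e$ be an $L$-hyperimaginary and $A$ a small differential subfield with $e^\circ\subseteq\acl(A)$. Let $\sigma$ be an $L$-automorphism which commutes with $\db$ on $A$. Then some $\Ld$-automorphism agrees with $\sigma$ on $A$ and at $e$.
\end{proposition}
\begin{proof}
By Fact~\ref{fact:QE}, the restriction of $\sigma$ to $A$ extends to an $\Ld$-automorphism. Composing with its inverse, we may assume that $\sigma$ fixes $A$ pointwise.

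Let $b$ be a representative of $e$. By Lemma~\ref{lem:rep}, there is a representative $c$ with $c\perp_{e^\circ}Ab$, and hence $c\perp_A b$. Then $\sigma c\equiv^L_A c$ and $\sigma c\perp_A\sigma b$. By the Extension Theorem, there is an $\Ld$-automorphism $\tau$ over $A$ with $\tau c\equiv^L_{A\,\sigma b}\sigma c$. Since $\sigma b$ and $\sigma c$ both represent $\sigma e$, so does $\tau c$. Thus $\tau e=\sigma e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
Every $\Ld$-automorphism fixing $e$ fixes $A$ pointwise. This gives the inclusion $\supseteq$ in (1) and the implications from right to left in (2) and (3).

For (1), suppose that $g\in\acl_{\db}(e)\cap\C$ and $g\notin\acl(A)$. Let $B$ be a small set containing $A$, a representative of $e$, and all $\Ld$-conjugates of $g$ over $e$. By Lemma~\ref{lem:rep}, choose a representative $c$ of $e$ with $c\perp_A B$. Since $g\in B$, we have $g\notin\acl(Ac)$.

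Choose $g'\equiv^L_{Ac}g$ with $g'\perp_{Ac}B$. Then $g'\notin B$ and $cg'\perp_A B$. By the Extension Theorem, some $\Ld$-automorphism $\tau$ satisfies $\tau(cg)\equiv^L_B cg'$. Then $\tau e=e$ and $\tau g\notin B$, contradicting the choice of $B$.

For (2) and (3), let $f\in\acl_{\db}(e)$. Then $(ef)^\circ\subseteq\acl_{\db}(e)\cap\C=\acl(A)$. By Proposition~\ref{prop:types}, applied to $ef$, every $L$-conjugate of $f$ over $eA$ is an $\Ld$-conjugate of $f$ over $e$. Both remaining implications follow.
\end{proof}

\subsection{Definable sets in the imaginary sorts}

Fix a sort $Q$ of $\C^{eq}$. For $e\in Q$, let $C_e$ be its set of representatives.

\begin{lemma}\label{lem:h}
There is an $L(\emptyset)$-definable map $h:Q\to\C^m$, for some $m$, such that for each $e\in Q$:
\begin{enumerate}
\item $C_e$ is contained in an $L(h(e))$-definable set of the same dimension;
\item $e^\circ\subseteq\acl(h(e))$.
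\end{enumerate}
\end{lemma}
\begin{proof}
Given $e$, Fact~\ref{fact:Zar} provides an $L(\emptyset)$-definable family $(V_w)_w$ and a finite tuple $w$ from $e^\circ$ such that $C_e\subseteq V_w$ and $\dim C_e=\dim V_w$. Write $w=g(e)$ for an $L(\emptyset)$-definable function $g$ on $Q$. The condition
\[
C_s\subseteq V_{g(s)}\quad\text{and}\quad\dim C_s=\dim V_{g(s)}
\]
on $s\in Q$ is $L(\emptyset)$-definable and holds at $e$. By compactness finitely many such conditions cover $Q$. Let $h$ be the concatenation of the corresponding functions $g$. This gives (1).

For (2), let $B$ contain $e^\circ$ and a representative of $e$, and choose $c\in C_e$ with $\rk(c/B)=\dim C_e$. By (1), $c\perp_{h(e)}B$. Hence $e^\circ\subseteq\acl(c)\cap B\subseteq\acl(h(e))$.
\end{proof}

\begin{corollary}\label{cor:QE}
Let $\phi(s,y)$ be a formula of $T_g^{eq}$, with $s$ of sort $Q$ and $y$ a real tuple. There are $N$ and a formula $\psi$ of $T^{eq}$ such that $\phi(s,y)$ is equivalent to $\psi\bigl(s,\Jet_N(h(s),y)\bigr)$. In particular, every $\Ld$-definable subset of a fibre of $h$ is $L$-definable.
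\end{corollary}
\begin{proof}
Suppose that an $L$-automorphism maps $(s,\Jet(h(s),y))$ to $(s',\Jet(h(s'),y'))$. It commutes with $\db$ on $A=\gen{h(s),y}$, and $s^\circ\subseteq\acl(A)$. By Proposition~\ref{prop:types}, $(s,y)$ and $(s',y')$ have the same type in $T_g^{eq}$. The conclusion follows by compactness.
\end{proof}

\section{Transfer of elimination properties}\label{sec:transfer}

\begin{thm}\label{thm:transfer}
$T_g$ has EI (resp., GEI, EHI) iff $T$ has EI (resp., GEI, EHI).
\end{thm}
\begin{proof}
Interdefinability and interalgebraicity in $T$ persist in $T_g$. So each property passes from $T$ to $T_g$ by Theorems A and B.

For the converse, let $e$ be an $L$-hyperimaginary, and an imaginary in the cases of EI and GEI. We may replace $e$ by any $L$-conjugate. Extend $\bar\eta$ to an admissible tuple on $e^\circ$, and apply Lemma~\ref{lem:realize} with $B=F$ and $R=e^\circ$. For the resulting $\sigma$, the field $(\sigma e)^\circ=\sigma(e^\circ)$ is closed under $\db$.

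So we may assume that $A=e^\circ$ is a differential subfield. Regarding $A$ as a tuple, we also have $A^\circ=A$. By Theorem~\ref{thm:closure}, on $L$-hyperimaginaries $\dcl_{\db}(e)$ agrees with $\dcl_L(e)$, $\dcl_{\db}(A)$ with $\dcl_L(A)$, and $\acl_{\db}(A)$ with $\acl_L(A)$.

If $T_g$ has EI, then $e$ is $\Ld$-interdefinable with a real tuple, which must lie in $A$. Hence $e\in\dcl_L(A)$, and $e$ is $L$-interdefinable with a finite tuple from $A$.

If $T_g$ has GEI, then $e$ is $\Ld$-interalgebraic with a real tuple, which lies in $\acl(A)$ by Theorem~\ref{thm:closure}(1). Hence $e\in\acl_L(A)$, and $e$ is $L$-interalgebraic with a finite tuple from $A$.

If $T_g$ has EHI, then by Theorem A, $e$ is $\Ld$-interdefinable with a tuple $f$ from $\C^{eq}$. We have $f\in\dcl_L(e)$, so $\gen{f^\circ}\subseteq A$. Theorem~\ref{thm:closure}(3), with the roles of $e$ and $f$ exchanged, gives $e\in\dcl_L(fA)$. Thus $e$ is $L$-interdefinable with the tuple of imaginaries $fA$.
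\end{proof}

\begin{examples}
\begin{enumerate}
\item A bounded pseudo real closed field of characteristic $0$, with constants for an elementary submodel, is algebraically bounded (see the examples in \cite{PPR}) and has EI \cite[Theorem 4.8]{Mon}. So its expansions by generic derivations have EI.
\item If $T$ is simple, then it is supersimple \cite[Theorem A]{FKM}, and so has EHI \cite{BPW}. Hence $T_g$ has EHI. This includes the case of $k\geq2$ non-commuting derivations, where $T_g$ is not supersimple \cite[Theorem C]{FKM}.
\end{enumerate}
\end{examples}

\subsection{Rosiness}

\begin{fact}[{\cite[Theorems A, B and C]{FKM}}]\label{fact:FKM}
\begin{enumerate}
\item If $T$ is rosy, then it is surgical: an $L$-definable equivalence relation on an $L$-definable set $V$ has only finitely many classes of dimension $\dim V$.
\item If $T_g$ has GEI, then it is rosy. In the commutative case it is then superrosy of thorn-rank $\omega^k$.
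\end{enumerate}
\end{fact}

\begin{corollary}\label{cor:rosy}
The following are equivalent:
\begin{enumerate}
\item $T$ is rosy;
\item $T$ has GEI;
\item $T_g$ has GEI;
\item $T_g$ is rosy.
\end{enumerate}
In the commutative case, they imply that $T_g$ is superrosy of thorn-rank $\omega^k$.
\end{corollary}
\begin{proof}
The implication (1)$\Rightarrow$(2) is known \cite[Theorem A]{FT25}; here is a short argument. Let $e\in\C^{eq}$. By Lemma~\ref{lem:h}, the conjugates of $C_e$ over $h(e)$ are classes of full dimension in a single $L$-definable set. By Fact~\ref{fact:FKM}(1) they are finitely many, so $e$ is interalgebraic with $h(e)$.

Theorem~\ref{thm:transfer} gives (2)$\Rightarrow$(3). Fact~\ref{fact:FKM}(2) gives (3)$\Rightarrow$(4) and the last assertion. Finally, (4)$\Rightarrow$(1) because rosiness passes to reducts, as follows from its characterization by finiteness of local ranks \cite{EO}.
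\end{proof}

The implication (1)$\Rightarrow$(3) is the conjecture stated in the introduction of \cite{FKM}.

\section{Uniform finiteness}\label{sec:UF}

A theory is \textbf{uniformly finite} if the finite members of each definable family have bounded size. To treat the imaginary sorts we first need the field sort. For that sort the result is announced without proof in \cite{FT25}; we prove it by adding one more derivation.

\begin{proposition}\label{prop:UF}
$T_g$ is uniformly finite.
\end{proposition}
\begin{proof}
By compactness, it suffices to show that $\{b:\phi(\C,b)\text{ is infinite}\}$ is definable for each $\Ld$-formula $\phi(x,y)$ with $x$ a single variable. Write $\phi$ as $\beta(\Jet_N(x,y))$, with $\beta$ an $L$-formula.

Let $T_g^+$ be the model completion for $k+1$ derivations $\db,\partial$, in the same case (commutative or not), with $\partial=0$ on $F$. Consider the formula
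\begin{equation}\label{eq:extra}
\exists x\,\bigl(\beta(\Jet_N(x,y))\wedge\partial x\neq0\bigr),
\end{equation}
where $\Jet_N$ involves only $\db$. By Fact~\ref{fact:QE}, it is equivalent modulo $T_g^+$ to an $L$-formula in the $(\db,\partial)$-derivatives of $y$. Replace by $0$ each derivative involving $\partial$, and call the resulting $\Ld$-formula $\theta(y)$. We show that $\theta(b)$ holds iff $\phi(\C,b)$ is infinite.

Let $\gen{M,\db}$ be a small elementary substructure of $\gen{\C,\db}$ containing $b$. There are models $M^+\models T_g^+$ extending $\gen{M,\db,0}$. In each of them, $b$ satisfies \eqref{eq:extra} iff $M\models\theta(b)$.

Suppose $\theta(b)$ holds, and let $a\in M^+$ witness \eqref{eq:extra}. Then $a\notin M$. Embed $\gen{M^+,\db}$ in a model of $T_g$. This model is an elementary extension of $\gen{M,\db}$ in which $\phi(a,b)$ holds. Hence $\phi(\C,b)$ is infinite.

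Conversely, suppose $\phi(\C,b)$ is infinite, and take a solution $a\notin M$. Let $K=\gen{Ma}$, and let $(t_{i,0})_i$ be a transcendence basis of $K$ over $M$ containing $a$. Choose elements $t_{i,j}\in\C$, for $j\geq1$, algebraically independent over $K$. Let $R$ be the field they generate over $K$. Define derivations on $R$ by
\begin{align*}
\partial|_M&=0,&\partial t_{i,j}&=t_{i,j+1}&&(j\geq0),\\
\varepsilon_l|_K&=\delta_l|_K,&\varepsilon_l t_{i,j}&=\partial^j(\delta_l t_{i,0})&&(j\geq1).
\end{align*}
Each $[\varepsilon_l,\partial]$ vanishes on $M$ and on all $t_{i,j}$, hence on $R$. In the commutative case, $[\varepsilon_l,\varepsilon_{l'}]$ vanishes on $K$ and commutes with $\partial$, so it too vanishes on all $t_{i,j}$ and on $R$. Thus $(\bar\varepsilon,\partial)$ is admissible.

Extend this tuple admissibly to a small $L$-elementary substructure of $\C$ containing $R$, and embed the result in some $M^+\models T_g^+$. There $a$ witnesses \eqref{eq:extra} for $b$, so $\theta(b)$ holds.
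\end{proof}

\begin{thm}\label{thm:UF}
$T_g^{eq}$ is uniformly finite iff $T^{eq}$ is uniformly finite.
\end{thm}
\begin{proof}
A definable family of $T^{eq}$ is also one of $T_g^{eq}$, which gives one direction.

Assume that $T^{eq}$ is uniformly finite, and let $(X_b)_b$ be a definable family of $T_g^{eq}$. We may take $b$ to range over real tuples. By Corollary~\ref{cor:embed}, we may assume that $X_b\subseteq Q$ for a sort $Q$ of $\C^{eq}$. Let $h$ be as in Lemma~\ref{lem:h}.

By Proposition~\ref{prop:UF}, the finite sets among the $h(X_b)$ have size at most some $n_1$. By Corollary~\ref{cor:QE}, the sets
\[
X_b\cap h^{-1}(w)=\{s\in Q:h(s)=w\wedge\psi(s,\Jet_N(w,b))\}
\]
belong to a single $L$-definable family. So the finite ones have size at most some $n_2$. A finite $X_b$ therefore has at most $n_1n_2$ elements.
\end{proof}

Theorem~\ref{thm:transfer}, Corollary~\ref{cor:rosy} and Theorem~\ref{thm:UF} together prove Theorem C.

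\section{Open problems}

\subsection{Invariant equivalence relations}
The proof of Theorem~\ref{thm:hyper} uses compactness to find a maximal free set, so it does not cover relations which are merely invariant.

\begin{problem}
Let $E$ be an equivalence relation on $\C^n$ which is invariant under $\Ld$-automorphisms. Is $E$ the pull-back along $\Jet$ of an equivalence relation which is invariant under $L$-automorphisms?
\end{problem}

\subsection{Interpretable groups}
By Corollary~\ref{cor:embed}, a group interpretable in $T_g$ embeds, as a set, in an $L$-interpretable set.

\begin{problem}
Does it embed definably, as a group, in an $L$-interpretable group? For definable groups and commuting derivations, this is the main theorem of \cite{PPR}.
\end{problem}

\begin{thebibliography}{BPW01}

\bibitem[BPP95]{BPP} L. Brailovsky, D. V. Pasechnik and C. E. Praeger, \emph{Subsets close to invariant subsets for group actions}, Proc. Amer. Math. Soc. 123 (1995).

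\bibitem[BCP19]{BCP} Q. Brouette, P. Cubides Kovacsics and F. Point, \emph{Strong density of definable types and closed ordered differential fields}, J. Symb. Log. 84 (2019); arXiv:1704.08396.

\bibitem[BPW01]{BPW} S. Buechler, A. Pillay and F. Wagner, \emph{Supersimple theories}, J. Amer. Math. Soc. 14 (2001).

\bibitem[CKP23]{CKP} P. Cubides Kovacsics and F. Point, \emph{Topological fields with a generic derivation}, Ann. Pure Appl. Logic 174 (2023); arXiv:1912.07912.

\bibitem[Dri89]{Dries} L. van den Dries, \emph{Dimension of definable sets, algebraic boundedness and Henselian fields}, Ann. Pure Appl. Logic 45 (1989).

\bibitem[EO07]{EO} C. Ealy and A. Onshuus, \emph{Characterizing rosy theories}, J. Symb. Log. 72 (2007).

\bibitem[FK21]{FK} A. Fornasiero and E. Kaplan, \emph{Generic derivations on o-minimal structures}, J. Math. Log. 21 (2021), 2150007.

\bibitem[FKM26]{FKM} A. Fornasiero, E. Kaplan and A. Matthews, \emph{Geometric fields, ranks, and generic derivations}, arXiv:2605.22725.

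\bibitem[FT24]{FT24} A. Fornasiero and G. Terzo, \emph{Generic derivations on algebraically bounded structures}, J. Symb. Log., published online 2024.

\bibitem[FT25]{FT25} A. Fornasiero and G. Terzo, \emph{Generic derivations on algebraically bounded structures II. Model theoretical properties}, arXiv:2507.22181.

\bibitem[JY23]{JY} W. Johnson and J. Ye, \emph{A note on geometric theories of fields}, Model Theory 2 (2023).

\bibitem[LM24]{LSM} O. Le\'on S\'anchez and S. Mohamed, \emph{Neostability transfers in derivation-like theories}, arXiv:2409.11248.

\bibitem[McG00]{McG} T. McGrail, \emph{The model theory of differential fields with finitely many commuting derivations}, J. Symb. Log. 65 (2000).

\bibitem[Mon17]{Mon} S. Montenegro, \emph{Imaginaries in bounded pseudo real closed fields}, Ann. Pure Appl. Logic 168 (2017); arXiv:1411.7645.

\bibitem[MS14]{MS} R. Moosa and T. Scanlon, \emph{Model theory of fields with free operators in characteristic zero}, J. Math. Log. 14 (2014); arXiv:1212.5838.

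\bibitem[PPR25]{PPR} A. Pillay, F. Point and S. Rideau-Kikuchi, \emph{On groups definable in geometric fields with generic derivations}, arXiv:2503.13242.

\bibitem[Poi11]{Point} F. Point, \emph{Ensembles d\'efinissables dans les corps ordonn\'es diff\'erentiellement clos}, C. R. Math. Acad. Sci. Paris 349 (2011).

\end{thebibliography}

\end{document}
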